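# A sharp lower bound for the number of Neumann domains of planar eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anoop, Bobkov and Ghosh proved that an analytic Laplace eigenfunction of a planar domain has finitely many Neumann domains. We prove that their number is at least $c\sqrt\lambda$, with the possible exception of countably many shapes of concentric annuli. The exponent is optimal. The main step is that the number of strict local extrema grows at least like $\sqrt\lambda$ if and only if the domain is neither a disc nor a concentric annulus. We also answer their two questions on the topology of Neumann domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain bounded by finitely many disjoint piecewise analytic Jordan curves. Divide these curves into two families $\Gamma^D$ and $\Gamma^N$, either of which may be empty, with $\Gamma^N$ analytic. An *eigenfunction* is a real nonconstant solution of
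$$-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma^D,\qquad \partial_\nu u=0\ \text{ on }\Gamma^N .$$
As in [ABG], we require $u$ to be analytic in a neighbourhood of $\overline\Omega$. This is automatic for analytic boundaries and for Dirichlet rectangles.

Let $\mathcal C\subset\overline\Omega$ be the critical set of $u$. A *saddle* is a critical point that is not a local extremum of the extended function. For the flow $\dot z=-\nabla u$, define:

- $G$, the points of $\Omega$ whose flow line reaches $\Gamma^D$ in finite time;
- $W$, the points of $\Omega$ whose flow line joins two local extrema;
- $L_r=W^s(r)\cup W^u(r)$, the union of the stable and unstable sets of a saddle $r$.

The *Neumann line set* is
$$\mathcal N=\overline{\big(\partial G\cup\partial W\cup\textstyle\bigcup_r\partial L_r\big)\setminus\Gamma^D}.$$
The components of $\Omega\setminus\mathcal N$ are the *Neumann domains*. Those contained in $G$ are *boundary* domains, and the others are *inner*. We write $\mu(u)$ for the number of Neumann domains and $\operatorname{ext}(u)$ for the number of strict local extrema of $u|_{\overline\Omega}$.

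### Previous results

The main theorem of Anoop, Bobkov and Ghosh [ABG, Theorem 3.8] states that $\mu(u)<\infty$ and that $\mathcal N$ contains $\mathcal C$ and has finite length. It also states that $u$ changes sign in each inner domain and has one sign in each boundary domain. This extends results of Band and Fajman [BF] for Morse eigenfunctions.

Band and Fajman proved that $\mu(u)$ is at least half the number of nodal domains. Kislitsyn [K] extended this to analytic Dirichlet eigenfunctions and showed that $\mu(u)$ is at least the number of isolated local maxima. He also showed that no Courant-type upper bound holds uniformly in the domain. The nodal bound gives no growth in $\lambda$, since Stern's eigenfunctions of the square have two nodal domains and arbitrarily large eigenvalues [BH].

Yau asked whether the number of critical points grows with $\lambda$. Jakobson and Nadirashvili [JN] gave a counterexample on a torus. Gu and Yau [GY] recently proved that this number tends to infinity on every other closed orientable surface. Their theorem gives no rate and does not cover boundaries. I know of no earlier result giving even $\mu(u)\to\infty$ for general planar domains.

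### New results

**Theorem 1.** There is a countable set $\mathcal E\subset(0,1)$ with the following property. Unless $\Omega$ is a concentric annulus whose ratio of radii lies in $\mathcal E$, there is $c=c(\Omega,\Gamma^D)>0$ such that every eigenfunction satisfies
$$\mu(u)\ge c\sqrt\lambda .$$

**Theorem 2.** The following are equivalent:

1. There are $c,\lambda_0>0$ such that $\operatorname{ext}(u)\ge c\sqrt\lambda$ for every eigenfunction with $\lambda\ge\lambda_0$.
2. $\Omega$ is neither a disc nor a concentric annulus.

The exponent is optimal in both theorems. On $(0,\pi)^2$, the function $\sin mx\,\sin y$ has $\lambda=m^2+1$, $\operatorname{ext}=m$ and $\mu=3m+1$. On a disc, the $m$-th radial Dirichlet eigenfunction has $\mu=m$ [ABG, §7].

The constants come from a compactness argument and are not explicit. For the exceptional annuli I prove the bound of Theorem 1 only for eigenfunctions with separated variables.

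**Theorem 3.** Each Neumann domain is diffeomorphic to $Z\times(\alpha,\beta)$, where $Z$ is an open interval or a circle and $u$ is the second coordinate. Moreover:

1. Every inner Neumann domain meets exactly two nodal domains.
2. If $\mathcal C$ is finite and does not consist of a single interior extremum, every Neumann domain is simply connected.
3. Both $\operatorname{ext}(u)$ and the number of nodal domains are at most $2\mu(u)$.

Parts 1 and 2 answer questions (2) and (3) of [ABG, §8]; the Morse case goes back to [BF]. For Dirichlet conditions, part 3 is in [K].

### Method

We show that if $\operatorname{ext}(u)=o(\sqrt\lambda)$ along a sequence, then, after normalisation and passage to a subsequence, the field
$$V=\frac{\nabla u}{|\nabla u|\,(|\nabla u|^2+\lambda u^2)}$$
converges up to sign to a constant or to a multiple of $x-x_0$. The limit must be normal to $\partial\Omega$.

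The energy estimate in Lemma 4(a), the tensor $Q$ of Section 4, and the weak limit used at the start of Step 3 in Section 5 have closed-surface counterparts in [GY]. There, a bounded number of critical points yields uniform Sobolev bounds. Our weaker hypothesis yields no such bounds, and Lemma 6 and Proposition 7 replace them. Combining approximate conservation laws with the div–curl lemma follows work on the Aviles–Giga functional [DKMO]. The final rigidity is analogous to that in [JOP].

We use the following facts from [ABG, §2].

**(F1)** The set $\mathcal C$ has finitely many components, each a point or an analytic curve. Saddles are isolated critical points, and every critical point with $u=0$ is a saddle. Near a nonisolated critical point, $u=\mathrm{const}\pm y^2$, with $y$ analytic and $\nabla y\ne0$.

**(F2)** In each time direction, a nonconstant flow line in $\Omega$ either hits $\Gamma^D$ transversally in finite time or converges to a point of $\mathcal C$. Local minima are Lyapunov stable in forward time, and local maxima in backward time.

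## 2. Proof of Theorem 3

For $z\in\Omega\setminus\mathcal C$, define its *lower end* to be the component of $\Gamma^D$ that its forward flow line hits in finite time. If there is none, the lower end is the component of $\mathcal C$ containing the forward limit. Define the *upper end* using backward time.

*The ends are constant on a Neumann domain $D$.* Suppose some point of $D$ converges forward to a saddle $r$. Since $D$ is connected and misses $\partial L_r$, we have $D\subset L_r\setminus\{r\}$. The function $u-u(r)$ is positive on $W^s(r)\setminus\{r\}$ and negative on $W^u(r)\setminus\{r\}$. Hence $D\subset W^s(r)$.

Otherwise, each lower end is a component of $\Gamma^D$ or a component of $\mathcal C$ consisting of local minima. By (F2) and continuous dependence on initial data, having a given such end is an open condition. So the lower end is constant on $D$. The same argument applies to the upper end.

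*Product structure.* Let $\alpha<\beta$ be the values of $u$ on the two ends. The sets $G$, $W$ and $L_r\cap\Omega$ are invariant under the local flow in $\Omega$. Hence so are their relative boundaries, and so is $D$. Along each flow line in $D$, the function $u$ takes every value in $(\alpha,\beta)$ exactly once.

The flow of $\nabla u/|\nabla u|^2$ therefore identifies $D$ with $Z_t\times(\alpha,\beta)$, where $Z_t=D\cap\{u=t\}$ for any $t\in(\alpha,\beta)$. The one-manifold $Z_t$ is connected because $D$ is.

*Parts 1 and 3.* Each of the sets $D\cap\{\pm u>0\}$ is connected or empty. Both are nonempty for an inner domain by [ABG, Theorem 3.8]. This proves part 1. Since $\mathcal N$ has zero area, every nodal domain meets a Neumann domain, which gives the nodal bound in part 3.

A strict local minimum $p$ of $u|_{\overline\Omega}$ lies off $\Gamma^D$ and is a component of $\mathcal C$. For small $\varepsilon$, the component of $\{u<u(p)+\varepsilon\}$ in $\overline\Omega$ containing $p$ flows to $p$. It meets a Neumann domain, whose lower end is then $p$. Maxima are treated likewise, so $\operatorname{ext}(u)\le2\mu(u)$.

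*Part 2.* Suppose $\mathcal C$ is finite and the $Z_t$ are circles. By the Łojasiewicz inequality and compactness, $|\nabla u|\ge c|u-\alpha|^\sigma$ for some $\sigma<1$ wherever $|u-\alpha|$ is small. So flow lines from level $t$ to level $\alpha$ have length $O((t-\alpha)^{1-\sigma})$, uniformly. The same holds at $\beta$. The product parametrisation thus extends continuously to $Z\times[\alpha,\beta]$.

If an end is a component $\Gamma$ of $\Gamma^D$, the hitting map is a continuous injection of a circle into $\Gamma$, hence onto. Then $\Gamma$ has no critical point and $D\cup\Gamma$ is open in $\overline\Omega$.

If an end is a point $p$, the circles $Z_t$ shrink to $p$. A small $Z_t$ cannot enclose a boundary component, so it bounds a disc in $\Omega$. That disc contains a local extremum, which must be $p$. Hence $p$ is an interior extremum, and the circles sweep out a punctured neighbourhood of it.

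The union of $D$ and its two ends is therefore compact and open in $\overline\Omega$, so it equals $\overline\Omega$. One end must be a boundary component. The other is not, because $\alpha<\beta$. Thus $\mathcal C$ is a single interior extremum. ∎

## 3. Energy estimates

Put
$$k=\sqrt\lambda,\qquad N=1+\operatorname{ext}(u),\qquad P=|\nabla u|^2+k^2u^2,\qquad a=\tfrac12\log P .$$
By (F1), $P$ has finitely many zeros. Constants $C$ never depend on $u$ or $k$. Let $J$ be rotation by $\pi/2$. Off the null set $\mathcal C$, define
$$e=\frac{\nabla u}{|\nabla u|}=(\cos\theta,\sin\theta),\qquad n=Je,\qquad \eta=\frac{|\nabla^2u\,n|}{\sqrt P},$$
and define $\phi\in(-\frac\pi2,\frac\pi2)$ by $ku=\sqrt P\sin\phi$ and $|\nabla u|=\sqrt P\cos\phi$.

Write $u_{ee},u_{en},u_{nn}$ for the entries of the Hessian in the frame $e,n$. Since $u_{ee}+k^2u=-u_{nn}$,
$$|\nabla u|\,\nabla\theta=u_{en}e+u_{nn}n,\qquad \nabla P=2|\nabla u|\,(u_{en}n-u_{nn}e).$$
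Together with the derivative of $ku=\sqrt P\sin\phi$, these give
$$\nabla a=\cos^2\!\phi\;J\nabla\theta,\qquad \eta=\cos\phi\,|\nabla\theta|,\qquad \nabla\phi=ke-\tan\phi\,\nabla a. \tag{1}$$
In particular $|\nabla a|\le\eta$, $|\nabla a||\nabla\theta|=\eta^2$, and
$$d\theta\wedge da=\eta^2\,dx,\qquad d\phi\wedge da=k\,(n\cdot\nabla a)\,dx, \tag{2}$$
where $dx$ is the area form.

### Indices

Let $S\subset\overline\Omega$ be the finite set of isolated critical points. By (F1), the line field $\mathbb R\nabla u$ extends smoothly across the other critical points, as $\mathbb R\nabla y$. So $d\theta$ is a smooth closed form on $\overline\Omega\setminus S$. Along each boundary arc the line field is normal or tangent. Hence $d\theta=\kappa\,ds$ there, where $\kappa$ is the curvature.

For $p\in S$ put
$$\iota(p)=\frac1{2\pi}\lim_{r\to0}\int_{\Omega\cap\partial B_r(p)}d\theta,$$
integrating counterclockwise. We claim that
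$$\iota(p)\le1,\quad\text{and }\ \iota(p)\le0\ \text{ unless $p$ is a strict local extremum of }u|_{\overline\Omega}. \tag{3}$$

If $u(p)=0$, the leading Taylor term of $u$ is a harmonic polynomial of degree at least two, so $\iota(p)<0$. This covers $\Gamma^D$.

If $p\in\Omega$ and $u(p)\ne0$, then $\Delta u(p)\neq0$. We may assume $p=0$ and $u_{yy}(0)>0$. Locally $u_y$ has the sign of $y-g(x)$ for a $C^1$ function $g$. Put $b(x)=u(x,g(x))$. Then $b'(x)=u_x(x,g(x))\ne0$ for small $x\neq0$, and the winding number of $\nabla u$ is $\frac12(\operatorname{sgn}b'(0+)-\operatorname{sgn}b'(0-))$. If this is positive, it equals $1$ and $p$ is a strict minimum.

If $p\in\Gamma^N$ and $u(p)\ne0$, flatten the boundary conformally and reflect $u$ evenly. The resulting $C^2$ function has nonzero Laplacian and an isolated critical point of index $2\iota(p)$. The preceding argument applies to it. This proves (3).

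Let $S_*=\{p\in S\cap\Omega:\iota(p)\ne0\}$.

**Lemma 4.**

(a) For every Borel $f\ge0$, $\displaystyle\int_\Omega f(a)\eta^2\le CN\int_{\mathbb R}f$.

(b) $\#S_*\le CN$.

(c) If a closed disc $B\subset\Omega$ misses $S_*$, then $\min_{\partial B}a\le a\le\max_{\partial B}a$ on $B$.

*Proof.* For almost every $t$, the level set $\{a=t\}$ is regular, misses $\mathcal C$ and the corners, and is transverse to $\partial\Omega$. Orient it as part of the boundary of $\{a>t\}$. By (1), $d\theta=|\nabla\theta|\,ds$ along it. Stokes' theorem on $\{a>t\}$, with small discs about $S$ removed, gives
$$\int_{\{a=t\}}|\nabla\theta|\,ds=2\pi\sum_{p\in S,\ a(p)>t}\iota(p)-\int_{\partial\Omega\cap\{a>t\}}\kappa\,ds\le CN$$
by (3). The coarea formula gives (a).

Stokes' theorem on all of $\Omega$ gives $2\pi\sum_S\iota=\int_{\partial\Omega}\kappa\,ds$. Hence $\sum_S|\iota|\le CN$ by (3). Interior indices are integers, so (b) follows.

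If (c) fails, there is a regular value $t$ such that $B\cap\{a>t\}$ or $B\cap\{a<t\}$ is nonempty and has closure in the interior of $B$. Stokes' theorem on that set gives $\int_{B\cap\{a=t\}}|\nabla\theta|\,ds=0$. This contradicts $|\nabla\theta|\ge|\nabla a|>0$. ∎

### A truncated stress tensor

Put
$$M=I-2\cos^2\!\phi\;n\otimes n=e\otimes e-\cos2\phi\;n\otimes n .$$
The tensor $PM=2\nabla u\otimes\nabla u+(k^2u^2-|\nabla u|^2)I$ is smooth and divergence free. For $0\le f\in C_c^\infty(\mathbb R)$ define
$$A_0(s)=\int_{-\infty}^sf(t)\,dt,\qquad A_1(s)=\int_s^\infty\exp(2s-2t)f(t)\,dt,\qquad \Sigma=A_0(a)I+A_1(a)M .$$
Near a zero of $P$, the tensor $\Sigma$ is a constant multiple of $PM$. So $\Sigma$ is smooth on $\overline\Omega$.

**Lemma 5.** Let $X$ be a Lipschitz vector field on $\overline\Omega$, tangent to $\Gamma^N$. Both
$$\Big|\int_\Omega f(a)\,(n\cdot\nabla a)(n\cdot X)\Big|\qquad\text{and}\qquad\Big|\int_\Omega\Sigma:\nabla X-\int_{\Gamma^D}(A_0+A_1)(a)\,X\cdot\nu\Big|$$
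are at most
$$\frac Ck\Big(N\|f\|_1\|X\|_\infty+\sqrt N\,\|f\|_2\|\nabla X\|_2\Big). \tag{4}$$

*Proof.* Let $h(\phi)$ be either $\phi$ or $\phi+\sin\phi\cos\phi$. Consider
$$\omega=f(a)\,h(\phi)\,(n\cdot X)\,da,$$
extended by zero on $\mathcal C$. This form is continuous. Its derivatives are bounded off $\mathcal C$, because $|\nabla\theta||\nabla a|=\eta^2$ and $|\nabla\phi|\le k+\eta$ are bounded on the support of $f(a)$. So $\omega$ is Lipschitz.

At regular points of $\Gamma^D$ we have $\phi=0$, and at regular points of $\Gamma^N$ we have $n\cdot X=0$. Hence $\omega$ vanishes on $\partial\Omega$ and $\int_\Omega d\omega=0$. Now
$$d\omega=f(a)\big[h'(\phi)(n\cdot X)\,d\phi-h(\phi)(e\cdot X)\,d\theta+h(\phi)\,n\cdot dX\big]\wedge da .$$
By (2),
$$k\,\Big|\int_\Omega f(a)h'(\phi)(n\cdot\nabla a)(n\cdot X)\Big|\le C\int_\Omega f(a)\big(|X|\eta^2+|\nabla X|\eta\big).$$
Lemma 4(a) and Cauchy–Schwarz bound the integral on the left by (4). The choice $h'=1$ gives the first claim.

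Since $(A_1(s)\exp(-2s))'=-f(s)\exp(-2s)$ and $\operatorname{div}(PM)=0$,
$$\operatorname{div}\Sigma=f(a)(I-M)\nabla a=2\cos^2\!\phi\;f(a)\,(n\cdot\nabla a)\,n .$$
On $\Gamma^D$ we have $\Sigma\nu=(A_0+A_1)(a)\nu$. On $\Gamma^N$, the vector $\Sigma\nu$ is normal. Integration by parts and the choice $h'=2\cos^2\phi$ give the second claim. ∎

From now on, multiply $u$ by a constant so that $0$ is a median of $a$. That is, each of $\{a\le0\}$ and $\{a\ge0\}$ has area at least $|\Omega|/2$.

**Lemma 6.** For every $L\ge1$,
$$|\{|a|\ge L\}|\le C\Big(\frac1L+\frac Nk\Big).$$

*Proof.* Choose $f\in C_c^\infty(0,L)$ with $0\le f\le1$ and $\int f=L/2$. Then $0\le A_1\le\frac12$. Lemma 5, the Sobolev embedding and density give
$$\Big|\int_\Omega A_0(a)\operatorname{div}X\Big|\le C\Big(1+\frac{NL}k\Big)\|X\|_{W^{1,4}}\qquad\text{for }X\in W_0^{1,4}(\Omega).$$
By Bogovskii's theorem [Ga, §III.3], every $\psi\in L^4(\Omega)$ of mean zero equals $\operatorname{div}X$ for some $X\in W^{1,4}_0(\Omega)$ with $\|X\|_{W^{1,4}}\le C\|\psi\|_4$. So $A_0(a)$ is within $C(1+NL/k)$ of its mean in $L^{4/3}$.

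Since $A_0(a)$ vanishes on at least half of $\Omega$, we get $\|A_0(a)\|_1\le C(1+NL/k)$. But $A_0(a)=L/2$ on $\{a\ge L\}$, which bounds the area of that set. For $\{a\le-L\}$, take $f$ supported in $(-L,0)$ and argue with $L/2-A_0(a)$. ∎

## 4. A family of almost curl-free fields

Put $V=e/P$, so that $|V|=\exp(-2a)$.

**Proposition 7.** Let $U\Subset\Omega$ be open, and let $H\in C_c^\infty(\mathbb R^2\setminus\{0\})$ be odd. If $2/k<\operatorname{dist}(U,\partial\Omega)$, then for all $\psi\in C_c^\infty(U)$,
$$\Big|\int(\nabla H)(V)\cdot J\nabla\psi\Big|\le C_{H}\,\frac Nk\,\big(\|\psi\|_\infty+\|\nabla\psi\|_2\big).$$

*Proof.* Assume $\|\psi\|_\infty+\|\nabla\psi\|_2\le1$. Fix $L$ such that $H$ is supported in $\{\exp(-2L)<|v|<\exp(2L)\}$. Constants may now depend on $H$.

The direction $e$ turns rapidly where $\cos\phi$ is small. We replace it by a more regular direction.

**Step 1: the tensor $Q$.** Let $Q=\nabla u\otimes\nabla u-u\nabla^2u$. The eigenvalue equation gives $\operatorname{div}Q=0$ and $\operatorname{tr}Q=P$. Also
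$$Q-P\,e\otimes e=-u\,(\nabla^2u+k^2u\,e\otimes e).$$
The matrix in parentheses is symmetric and trace free, so its operator norm is $|\nabla^2u\,n|$. Hence
$$\|Q/P-e\otimes e\|\le\eta/k. \tag{5}$$

**Step 2: removing $O(N)$ small discs.** Let $\varepsilon>0$ be a small constant, fixed in Step 3. Call $x\in U$ *bad* if $\overline B_{2/k}(x)$ meets $S_*$, or if
$$\int_{B_{2/k}(x)\cap\{|a|\le L+2\}}\eta^2>\varepsilon .$$
Call the other points of $U$ *good*. By Lemma 4(a),(b), a $5/k$-separated set of bad points has at most $CN$ elements. So the bad set is covered by $CN$ discs of radius $5/k$. Put
$$\chi(x)=\min\{1,\,(k\operatorname{dist}(x,\text{bad set})-1)_+\},$$
with $\chi=1$ if there are no bad points. This function vanishes near the bad set, and
$$\|1-\chi\|_2\le C\sqrt N/k,\qquad\|\nabla\chi\|_1\le CN/k,\qquad\|\nabla\chi\|_2\le C\sqrt N. \tag{6}$$

**Step 3: good points.** Let $d$ be the operator-norm distance from $Q/P$ to the set of rank-one orthogonal projections. We claim that $d(x)\le\frac14$ whenever $x$ is good and $|a(x)|\le L+1$.

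Let $\tilde a$ be $a$ truncated at $\pm(L+2)$. Then
$$\int_{1/k}^{2/k}\frac{(\operatorname{osc}_{\partial B_r(x)}\tilde a)^2}{2\pi r}\,dr\le\int_{B_{2/k}(x)}|\nabla\tilde a|^2\le\varepsilon .$$
For small $\varepsilon$, the oscillation on one of these circles is less than $1$. By Lemma 4(c), $|\tilde a-a(x)|<1$ on $B_{1/k}(x)$. Thus $|a|<L+2$ on that disc.

Interior estimates for $\Delta u+k^2u=0$ at scale $1/k$ now give $|\nabla^mu|\le Ck^{m-1}$ on $B_{1/(2k)}(x)$, for $0\le m\le3$. So $d$ is $Ck$-Lipschitz there, with $C$ independent of $\varepsilon$. By (5), the integral of $d^2$ over this disc is at most $\varepsilon/k^2$. If $d(x)>\frac14$, the same integral is at least $c/k^2$. Choosing $\varepsilon<c$ proves the claim.

Let $O$ be the interior of the set of good points with $|a|<L+1$. In the plane of symmetric matrices of trace one, the rank-one projections form a circle of radius $\frac12$ about $I/2$. Hence, on $O$, the projection $\Pi$ nearest to $Q/P$ is a smooth function of $Q/P$, and
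$$|Q|\le C,\qquad|\nabla\Pi|\le C|\nabla Q|,\qquad|Q-P\Pi|+|\Pi-e\otimes e|\le C\eta/k. \tag{7}$$

**Step 4: an energy bound for $\Pi$.** Choose $g\in C_c^\infty(-L-1,L+1)$ with $0\le g\le1$ and $g=1$ on $[-L,L]$. The Lipschitz function $w=\psi\chi\,g(a)$ has compact support in $O$. By (6) and Lemma 4(a),
$$\|\nabla w\|_2+\|w\nabla P\|_2\le C\sqrt N .$$
Put $q=Q_{11}-Q_{22}-2iQ_{12}$. The equation $\operatorname{div}Q=0$ reads $\partial_{\bar z}q=-\partial_zP$. Therefore
$$\|\nabla(wq)\|_2=2\|\partial_{\bar z}(wq)\|_2\le C\sqrt N .$$
Since $Q$ is a linear function of $q$ and $P$, (7) gives
$$\|\nabla w\|_2+\|w\nabla a\|_2+\|w\nabla\Pi\|_2\le C\sqrt N. \tag{8}$$

**Step 5: an identity for the curl.** Locally in $O$, write $\Pi=E\otimes E$ with $E=(\cos\vartheta,\sin\vartheta)$, and put $F=JE$. Since $\nabla H$ is even, $Y=(\nabla H)(E/P)$ is well defined and smooth on $O$. With subscripts denoting directional derivatives,
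$$P^{-1}\operatorname{div}(P\Pi)=(2a_E+\vartheta_F)E+\vartheta_EF,\qquad (I-\Pi)\nabla a=a_FF,$$
and the Jacobian matrix of $E/P$ satisfies
$$P\,\nabla(E/P)=\vartheta_F\,I-(2a_E+\vartheta_F)\,E\otimes E+\vartheta_E\,F\otimes E-2a_F\,E\otimes F .$$
The curl of $Y$ is determined by the antisymmetric part of $(\nabla^2H)(E/P)\,\nabla(E/P)$. The term $\vartheta_FI$ contributes nothing to it. Consequently
$$\operatorname{curl}Y=\Lambda_1(a,\Pi)\cdot\operatorname{div}(P\Pi)+\Lambda_2(a,\Pi)\cdot(I-\Pi)\nabla a, \tag{9}$$
where $\Lambda_1,\Lambda_2$ are smooth vector functions determined by $H$. They depend on $E$ only through $\Pi$: since $\nabla^2H$ is odd, they are unchanged under $(E,F)\mapsto(-E,-F)$.

**Step 6: conclusion.** Let $X_i=w\Lambda_i(a,\Pi)$, extended by zero. By (8), $\|X_i\|_\infty\le C$ and $\|\nabla X_i\|_2\le C\sqrt N$. From $\operatorname{div}Q=0$, (7) and Lemma 4(a),
$$\Big|\int X_1\cdot\operatorname{div}(P\Pi)\Big|=\Big|\int\nabla X_1:(Q-P\Pi)\Big|\le CN/k .$$
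From (7), Lemma 4(a), and Lemma 5 with $f=1$ on $[-L-1,L+1]$,
$$\Big|\int X_2\cdot(I-\Pi)\nabla a\Big|\le\Big|\int(n\cdot X_2)(n\cdot\nabla a)\Big|+\frac Ck\int_O\eta^2\le CN/k .$$
By (9), therefore,
$$\Big|\int Y\cdot J\nabla w\Big|=\Big|\int w\operatorname{curl}Y\Big|\le CN/k .$$

Extend $Y$ by zero outside $O$. Where $Y\neq0$ we have $\nabla w=\chi\nabla\psi+\psi\nabla\chi$, and the second term contributes at most $CN/k$ by (6). Finally, by (7),
$$|(\nabla H)(V)-\chi Y|\le C(1-\chi)+C\,\mathbf 1_{\{|a|\le L\}}\,\eta/k\qquad\text{a.e. in }U.$$
The right side has $L^2$ norm at most $C\sqrt N/k$. These three estimates prove the proposition. ∎

## 5. Proof of Theorem 2

Radial eigenfunctions of a disc or a concentric annulus have at most one strict local extremum. So statement 1 implies statement 2.

Suppose statement 1 fails. Then there are eigenfunctions $u_j$, normalised as in Section 3, with
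$$k_j\to\infty,\qquad N_j/k_j\to0 .$$
We pass to subsequences freely. Lemma 6 gives
$$\lim_{L\to\infty}\ \limsup_{j\to\infty}\,|\{|a_j|\ge L\}|=0. \tag{10}$$

**Step 1: compactness.** For $\xi\in\mathbb Q^2\setminus\{0\}$ put
$$b_{\xi,j}=\frac1{1+(\xi\cdot V_j)^2}.$$
Then $b_{\xi,j}\,\xi=(\nabla H)(V_j)$ for the odd function $H(v)=\arctan(\xi\cdot v)$.

Let $\zeta$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$, Proposition 7 applies to
$$H_R(v)=H(v)\,\zeta(|v|/R)\,\big(1-\zeta(R|v|)\big).$$
These functions agree with $H$ for $2/R<|v|<R$. Their gradients are bounded uniformly in $R$, since $|H(v)|\le|\xi||v|$. By (10),
$$\lim_{R\to\infty}\limsup_j\|(\nabla H-\nabla H_R)(V_j)\|_2=0 .$$
Hence $\operatorname{curl}(b_{\xi,j}\xi)\to0$ in $W^{-1,4/3}_{\rm loc}$. These curls are bounded in $W^{-1,4}_{\rm loc}$, so by interpolation they tend to zero in $H^{-1}_{\rm loc}$.

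We may assume $b_{\xi,j}\rightharpoonup b_\xi$ weakly-$*$ in $L^\infty$ for every $\xi$. Then
$$(J\xi)\cdot\nabla b_\xi=0\quad\text{in distributions.} \tag{11}$$

We use the Murat–Tartar div–curl lemma [E, Chapter 5]. It says that if planar fields $Y_j,Z_j$ converge weakly in $L^2$ to $Y,Z$, and their curls are precompact in $H^{-1}_{\rm loc}$, then $\det(Y_j,Z_j)\to\det(Y,Z)$ in distributions. Our fields are uniformly bounded, so for nonparallel $\xi,\xi'$ we obtain
$$\int_\Omega b_{\xi,j}\,b_{\xi',j}\to\int_\Omega b_\xi\, b_{\xi'} .$$
Let $\xi'\to\xi$. By (10), $\limsup_j\|b_{\xi,j}-b_{\xi',j}\|_2\to0$, and hence also $\|b_\xi-b_{\xi'}\|_2\to0$. It follows that $\int b_{\xi,j}^2\to\int b_\xi^2$. So $b_{\xi,j}\to b_\xi$ strongly in $L^2$, and almost everywhere along a subsequence.

Thus each $(\xi\cdot V_j)^2$ converges a.e. in $[0,\infty]$. By (10), the limit of $|V_j|$ is finite and positive a.e. Therefore
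$$V_j\otimes V_j\to K\quad\text{a.e.},$$
where $K$ is positive semidefinite of rank one.

**Step 2: the form of the limit.** By (11), $K\xi\cdot\xi=1/b_\xi-1$ is locally a measurable function of $\xi\cdot x$.

We first show that $K$ is locally bounded. Work in a square $|x_1|,|x_2|<\ell$ centred at a point of $\Omega$. Taking $\xi=(1,\pm1),(1,0),(0,1)$ gives finite nonnegative measurable functions with
$$2\operatorname{tr}K=g_+(x_1+x_2)+g_-(x_1-x_2)=2g_1(x_1)+2g_2(x_2)\quad\text{a.e.}$$
Choose $R$ so that each of $g_1,g_2$ is at most $R$ outside a set of measure less than $\ell/2$. For $|s|<\ell$, the segment $x_1+x_2=s$ in the square projects onto an interval of length greater than $\ell$. So both bounds hold on a part of it of positive measure. By Fubini's theorem, $g_+(s)\le4R$ for a.e. $|s|<\ell$. The same holds for $g_-$, so $K$ is bounded near the centre.

Now $(J\xi)\cdot\nabla(K\xi\cdot\xi)=0$ in distributions for all rational $\xi$. Comparing coefficients of this cubic in $\xi$ gives
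$$\partial_2K_{11}=\partial_1K_{22}=0,\qquad 2\partial_2K_{12}=\partial_1K_{11},\qquad 2\partial_1K_{12}=\partial_2K_{22}.$$
Hence $\partial_1^2K_{11}=\partial_2^2K_{22}$ is a constant $2\gamma$. Integrating, and using that $\Omega$ is connected,
$$K=\gamma\,x\otimes x+x\otimes b+b\otimes x+K_0$$
for a constant vector $b$ and a constant symmetric matrix $K_0$.

We also know $\det K\equiv0$. If $\gamma\ne0$, translate the origin so that $b=0$. Then $\det K=\det K_0+\gamma\,K_0Jx\cdot Jx$, which forces $K_0=0$. If $\gamma=0$, the quadratic part of $\det K$ is $-\det(x,b)^2$, which forces $b=0$.

Thus $K=V_\infty\otimes V_\infty$, where either
$$V_\infty=c\,(x-x_0)\ \text{ with }c>0,\qquad\text{or}\qquad V_\infty\text{ is a nonzero constant}.$$
In the second case, references to $x_0$ below are to be ignored. Put $a_\infty=-\frac12\log|V_\infty|$ and $e_\infty=V_\infty/|V_\infty|$. Then $a_j\to a_\infty$ and $e_j\otimes e_j\to e_\infty\otimes e_\infty$ a.e.

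**Step 3: the limiting stress.** For $f\in C_c^\infty(\mathbb R)$, the identity $\operatorname{div}(u\nabla u)=P\cos2\phi$ gives
$$f(a)\cos2\phi=\operatorname{div}\Big(f(a)\frac{u\nabla u}P\Big)-(f'-2f)(a)\,\nabla a\cdot\frac{u\nabla u}P .$$
Here $|u\nabla u|/P\le1/k$, and the last term has $L^2$ norm $O(\sqrt N/k)$ by Lemma 4(a). So $f(a_j)\cos2\phi_j\to0$ in distributions. By (10), $\cos2\phi_j\rightharpoonup0$ weakly-$*$ in $L^\infty$.

Consequently, for each fixed $0\le f\in C_c^\infty(\mathbb R)$,
$$\Sigma_j\rightharpoonup\Sigma_\infty=A_0(a_\infty)I+A_1(a_\infty)\,e_\infty\otimes e_\infty .$$
This tensor is smooth on $\overline\Omega\setminus\{x_0\}$. It is divergence free in $\Omega$, by Lemma 5 with compactly supported $X$.

Let $p\ne x_0$ be a boundary point that is not a corner. Let $X$ be smooth, supported near $p$, and tangent to $\Gamma^N$. Lemma 5 and integration by parts give
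$$\int_{\partial\Omega}\Sigma_\infty\nu\cdot X=\lim_{j\to\infty}\int_{\Gamma^D}(A_0+A_1)(a_j)\,X\cdot\nu . \tag{12}$$

**Step 4: $V_\infty$ is normal to the boundary.** Let $\tau$ be the unit tangent to $\partial\Omega$. Choose $f$ with $A_1(a_\infty(p))>0$, and take $X$ tangent to $\partial\Omega$ in (12). We get
$$(e_\infty\cdot\nu)(e_\infty\cdot\tau)=0\quad\text{near }p .$$
By continuity, on every connected smooth piece of $\partial\Omega\setminus\{x_0\}$ the field $V_\infty$ is everywhere normal or everywhere tangent.

A component of $\Gamma^N$ is smooth and stays connected when $x_0$ is removed. The integral curves of $V_\infty$ are straight, so tangency would place this Jordan curve in a line. Hence $V_\infty$ is normal to $\Gamma^N$.

Suppose $V_\infty$ is tangent to $\Gamma^D$ near $p$. Take $X$ with small support near $p$, with $X\cdot\nu\ge0$ and $\int X\cdot\nu=1$. Then (12) becomes
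$$\lim_j\int_{\Gamma^D}(A_0+A_1)(a_j)\,X\cdot\nu=\int_{\Gamma^D}A_0(a_\infty)\,X\cdot\nu .$$
Take $f$ with integral $1$. If $f$ is supported below $a_\infty(p)-1$, the right side is $1$. If $f$ is supported above $a_\infty(p)+1$, it is $0$. But for both choices,
$$(A_0+A_1)(s)=\int f(t)\min\{1,\exp(2s-2t)\}\,dt$$
lies between two positive multiples of $\min\{1,\exp(2s)\}$. So one limit vanishes only if the other does, a contradiction.

Thus $V_\infty$ is normal to $\partial\Omega$ except possibly at finitely many points. It is the gradient of a nonzero linear function or of $\frac c2|x-x_0|^2$, and that function is constant on each boundary component. A Jordan curve cannot lie in a line, so every boundary component is a circle centred at $x_0$. Hence $\Omega$ is a disc or a concentric annulus. ∎

## 6. Proof of Theorem 1

If $\Omega$ is neither a disc nor a concentric annulus, Theorems 2 and 3 give $\mu(u)\ge\frac12\operatorname{ext}(u)\ge c\sqrt\lambda$ for $\lambda\ge\lambda_0$. For smaller $\lambda$, use $\mu(u)\ge1$ and decrease $c$.

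Now let $\Omega$ be a disc or a concentric annulus. Consider first an eigenfunction with separated variables,
$$u=R(r)\cos(m(\varphi-\varphi_0)).$$
It has $\ell\max\{1,2m\}$ nodal domains, where $\ell$ is the number of nodal intervals of $R$. Fix an interval $[r_1,r_2]$ of radii of $\Omega$, with $0<r_1<r_2$.

If $m\ge kr_1/2$, there are at least $kr_1$ nodal domains. Otherwise $y=\sqrt r\,R$ solves
$$y''+\Big(k^2-\frac{m^2-1/4}{r^2}\Big)y=0,$$
and the coefficient is at least $3k^2/4$ on $[r_1,r_2]$. Sturm comparison, together with $\ell\ge1$, gives $\ell\ge ck$. In both cases part 3 of Theorem 3 gives $\mu(u)\ge ck$.

Every eigenfunction has separated variables provided distinct values of $m\ge0$ never share an eigenvalue. This holds for the disc. Indeed, Bessel functions $J_m$ of distinct integer orders $m\ge0$ have no common positive zeros (Siegel), and neither do their derivatives (Ashu); see [HP, §2].

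For the annulus $\{\rho<r<1\}$ with given boundary conditions, let $\lambda_{m,\ell}(\rho)$ be the $\ell$-th eigenvalue of the radial problem of order $m$. It is simple, hence real analytic in $\rho\in(0,1)$, and it is strictly increasing in $m$. As $\rho\to1$, the quantity $(1-\rho)^2\lambda_{m,\ell}(\rho)$ tends to the $\ell$-th eigenvalue of $-d^2/ds^2$ on $[0,1]$ with the corresponding boundary conditions. These limits are distinct for distinct $\ell$.

So no two of the analytic functions $\lambda_{m,\ell}$ are identical, and any two agree at only countably many $\rho$. Let $\mathcal E$ be the union of these coincidence sets over all pairs and all four choices of boundary conditions. For $\rho\notin\mathcal E$, every eigenfunction has separated variables, and the bound follows. ∎
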